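# $L^p$-cohomology of finite-volume manifolds with quarter-pinched negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yeganefar computed the $L^2$ harmonic forms of a finite-volume $n$-manifold with curvature $-b^2\le K\le -a^2$ when $b/a<n/(n-2)$. In variable curvature he excluded the degrees $(n\pm1)/2$. We compute the reduced $L^p$-cohomology, for all $1<p<\infty$ and in every degree, under the dimension-free condition $b/a\le 2$. The constant $2$ is optimal for our formula in every even dimension $n\ge4$. No pinching condition is needed if the cusp groups are virtually abelian. For arbitrary pinching we prove a sharp upper bound, and we determine the $L^2$ harmonic forms completely when $n\le4$.

## 1. Introduction

Throughout, $M$ is a connected, oriented, complete, noncompact Riemannian $n$-manifold of finite volume with $-b^2\le K\le-a^2<0$. We fix $1<p<\infty$ and define $q$ by $1/p+1/q=1$. The reduced $L^p$-cohomology $\bar H^k_p(M)$ is the space of closed $L^p$ $k$-forms modulo the closure of $dC_c^\infty$. For $p=2$ it is the space $\mathcal H^k(M)$ of $L^2$ harmonic forms. Ordinary cohomology has real coefficients, and $H^k_!(M)$ denotes the image of $H^k_c(M)\to H^k(M)$.

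### Previous results

Lott [L1] proved that $\mathcal H^k(M)$ is finite-dimensional. Ballmann, Brüning and Carron [BBC] extended this to Dirac operators. Lott asked whether the topological description known for real and complex hyperbolic manifolds [Z, MP] holds in general.

The main theorem of Yeganefar [Y1], which uses the index theorem of [BB], states that if $(n-2)b<na$ then

$$
\mathcal H^k(M)\cong\begin{cases}H^k(M),&k<(n-1)/2,\\ H^k_!(M),&k=n/2,\\ H^k_c(M),&k>(n+1)/2.\end{cases}\tag{1.1}
$$

The degrees $(n\pm1)/2$ are treated only for $a=b$, where the answer is $H^k_!(M)$. Yeganefar also obtained the following results.

* In a single degree, $\mathcal H^k(M)\cong H^k(M)$ if $kb<(n-1-k)a$. Model cusps show that (1.1) fails for weaker pinching [Y1].
* For Kähler manifolds, $\mathcal H^k(M)$ can be computed outside the middle degrees with no pinching condition [Y2].
* The unreduced $L^p$-cohomology satisfies $H^k_p(M)\cong H^k_c(M)$ if $(p-1)(k-2)a>(n-k+1)b$. He suggested that $(p-1)(k-1)a>(n-k)b$ should suffice [Y3, §3.2].

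To my knowledge these are the best general results. The ratio $b/a$ allowed in (1.1) tends to $1$ as $n\to\infty$. For $b=2a$, the single-degree result and its dual leave out the whole range $(n-1)/3\le k\le(2n+1)/3$.

### New results

Outside a compact set, $M$ is a product $E=[0,\infty)\times N$. The components $N_i$ of $N$ are the cusp cross sections. Let $\|\cdot\|_{t,p}$ be the $L^p$ norm for the metric of the horospherical cross section at depth $t$. For $c\in H^k(N)$, let $\|c\|_{t,p}$ be the infimum of the norms of its smooth representatives. Put

$$
W^k_p=\Big\{c\in H^k(N):\int_0^\infty\|c\|_{t,p}^p\,dt<\infty\Big\},\qquad R^k=\operatorname{Im}\big(H^k(M)\to H^k(N)\big),
$$

$$
D^k_p=\dim H^k_!(M)+\dim(R^k\cap W^k_p)+\dim(R^{n-k}\cap W^{n-k}_q).
$$

Let $\partial:H^{j}(N)\to H^{j+1}_c(M)$ be the coboundary map. Let $(W_q^{n-k})^\perp\subset H^{k-1}(N)$ be the annihilator of $W_q^{n-k}$ under Poincaré duality on $N$.

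**Theorem A.** *Assume one of the following:*

1. *$b\le2a$;*
2. *every group $\pi_1(N_i)$ is virtually abelian;*
3. *$k\in\{0,1,n-1,n\}$.*

*Then the natural sequence*

$$
(W^{n-k}_q)^\perp\xrightarrow{\ \partial\ }H^k_c(M)\longrightarrow\bar H^k_p(M)\longrightarrow W^k_p\xrightarrow{\ \partial\ }H^{k+1}_c(M)
$$

*is exact. In particular, $\dim\bar H^k_p(M)=D^k_p$.*

This contains the main theorem of [Y1] and supplies its missing degrees (Corollary 5.1). Case 1 includes all locally symmetric manifolds of rank one. The metric enters only through the subspaces $W$. Some dependence on the metric is unavoidable, even for $b/a$ arbitrarily close to $1$ (Example 7.1). For a nonorientable manifold, take the invariant part of the sequence of its orientation cover.

Each group $\pi_1(N_i)$ is virtually nilpotent. Let $\mathfrak g_i$ be its real Malcev Lie algebra, and set

$$\rho_k(\mathfrak g)=\operatorname{rank}\big(d:\Lambda^{k-1}\mathfrak g^*\to\Lambda^k\mathfrak g^*\big).$$

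**Theorem B.** *For arbitrary $a,b,k,p$,*
$$\dim\bar H^k_p(M)\le D^k_p+\sum_i\rho_k(\mathfrak g_i).$$
*In particular, this dimension is at most the topological constant $\dim H^k(M)+\dim H^{n-k}(M)+\sum_i\rho_k(\mathfrak g_i)$.*

For $n\le4$ and $p=2$, Theorem A leaves only the case $n=4$, $k=2$. The next theorem settles it.

**Theorem C.** *Let $n=4$, with $a,b$ arbitrary. Then $\dim\mathcal H^2(M)-D_2^2$ is the number of cusps for which $\mathfrak g_i$ is nonabelian, $\pi_1(N_i)$ has nontrivial centre, and*
$$\int_0^\infty\frac{\ell_i(t)^2}{\operatorname{vol}_t(N_i)}\,dt<\infty .$$
*Here $\ell_i(t)$ is the least length of a loop in the cross section at depth $t$ that represents a generator of the centre.*

**Theorem D.** *Let $n=2m\ge4$ and $\varepsilon>0$. Let $M$ be the quotient of complex hyperbolic space by a neat nonuniform lattice, with $\nu$ cusps. Then $M$ has a complete finite-volume metric with $-4-\varepsilon\le K\le-1$ for which*
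$$\dim\mathcal H^m(M)=D^m_2+\nu\binom{n-2}{m}=D^m_2+\sum_i\rho_m(\mathfrak g_i).$$

Thus the constant $2$ in Theorem A cannot be increased in any even dimension $n\ge4$, and the first bound in Theorem B is attained. When $n\ge5$, $b>2a$ and some $\mathfrak g_i$ is nonabelian, I do not obtain a closed formula in all degrees.

### Method

The failure of exactness in Theorem A is measured by the limit at infinity of a linking form on the cross sections (§4). This limit vanishes if exact forms on the cross sections have uniformly bounded primitives. We show that $b\le2a$ forces such a bound (§3). No information about the essential spectrum of $M$ is needed. The reduction to left-invariant forms follows an idea of Lott [L1, L2].

## 2. The geometry of the cusps

Constants $C$, and the constants implicit in $\asymp$, may depend on $M$ and $p$. They do not depend on $t$ or on the forms considered. We move the origin of $t$ deeper into the cusps whenever convenient.

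### Smooth cross sections

By [E, HI], $M$ has finitely many ends. Each carries a proper $C^2$ Busemann function $r\ge0$ with
$$|\nabla r|=1,\qquad -b(g-dr^2)\le\operatorname{Hess}r\le-a(g-dr^2).$$

Choose a smooth function $t$ such that $t-r$ and its first two covariant derivatives are $O(e^{-r})$. Far out, the flow of $\nabla t/|\nabla t|^2$ gives a smooth product structure $E=[0,\infty)\times N$ with
$$g=u^2dt^2+g_t,\qquad \tfrac12\le u\le2.$$

Each level of $t$ is a graph of bounded height and slope over the corresponding level of $r$, along the flow of $\nabla r$. The two levels are therefore uniformly bi-Lipschitz. Hence we may use $g_t$ to define $W^k_p$ and the integral in Theorem C. We write $\omega_t$ for the pullback of a form $\omega$ to $\{t\}\times N$.

The eigenvalues $\lambda_i$ of $-\frac12\partial_tg_t$ relative to $g_t$ lie in $[a-Ce^{-t},\,b+Ce^{-t}]$. Hence, for $v\in TN$ and $s\le t$,

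$$
C^{-1}e^{-b(t-s)}|v|_{g_s}\le|v|_{g_t}\le Ce^{-a(t-s)}|v|_{g_s}.\tag{2.1}
$$

In particular, norms at times differing by at most $1$ are uniformly equivalent. By the Gauss equation, the metrics $g_t$ have uniformly bounded curvature.

Let $V^k_p\subset H^k(N)=H^k(E)$ be the space of classes represented by smooth closed $L^p$ forms on $E$. Restricting to cross sections gives $V^k_p\subset W^k_p$. Both spaces are direct sums over the cusps.

We use the standard flow estimate (compare [P, Y3]). For a fixed $j$-form $\alpha$ on $N$, the logarithmic $t$-derivative of $|\alpha|^p_{g_t}\,d\mathrm{vol}_{g_t}$ is a convex combination of the numbers
$$(p-1)\sum_{i\in I}\lambda_i-\sum_{i\notin I}\lambda_i,\qquad |I|=j.$$
Integrating in $t$ gives

$$
\begin{aligned}
(p-1)jb<(n-1-j)a\quad&\Longrightarrow\quad V^j_p=W^j_p=H^j(N),\\
(p-1)ja\ge(n-1-j)b\quad&\Longrightarrow\quad W^j_p=0 .
\end{aligned}\tag{2.2}
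$$

Indeed, in the first case $\|\alpha\|_{t,p}$ decays exponentially. In the second, $\|c\|_{t,p}\ge C^{-1}\|c\|_{0,p}>0$ for $c\neq0$.

For classes of complementary degrees, $|\int_Nc\wedge c'|\le\|c\|_{t,p}\|c'\|_{t,q}$ for every $t$. A positive constant is not integrable on $[0,\infty)$, so

$$
W^j_p\perp W^{n-1-j}_q.\tag{2.3}
$$

### Nilpotent models

For the rest of this section and in §3 we work on one cusp, so $N$ is connected. We use the almost flat manifold theorem of Gromov and Ruh [G, Ru], with the invariant metric provided by Cheeger, Fukaya and Gromov [CFG, §§3–4]. It is applied to cusps in the same way in [L1, §§2, 4].

> Given a dimension and a curvature bound, there are $\varepsilon_0,\Lambda>0$ with the following property. Every closed connected manifold with that dimension and curvature bound, and with diameter at most $\varepsilon_0$, is $\Lambda$-bi-Lipschitz diffeomorphic to an infranilmanifold $\Pi\backslash G$ whose metric lifts to a left-invariant metric on $G$ with $|K|\le\Lambda$.

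Here $G$ is a simply connected nilpotent Lie group, $\Pi\subset G\rtimes\operatorname{Aut}G$, and $\Gamma=\Pi\cap G$ has finite index in $\Pi$. The group $\Gamma$ is the maximal normal nilpotent subgroup of $\Pi=\pi_1(N)$ [A], and $G$ is its Malcev completion. Thus $\Gamma$ and $G$ depend only on $\pi_1(N)$. For the theorems of Malcev and Nomizu used below, see [Ra].

Let $\hat N\to N$ be the cover corresponding to $\Gamma$, with finite deck group $F$. By (2.1), the theorem applies to $g_t$ for all large $t$. We obtain left-invariant metrics $h_t$ on $G$ and uniformly bi-Lipschitz, $\Gamma$-equivariant diffeomorphisms
$$\psi_t:(\tilde N,g_t)\to(G,h_t).$$
After composing with right translations and transporting $h_t$, we may assume that $\psi_t(x_0)=e$ for a fixed $x_0\in\tilde N$. No continuity in $t$ is needed.

The induced maps $\hat N\to\Gamma\backslash G$ are all homotopic, since the target is aspherical. So Nomizu's isomorphism $H^*(\hat N)\cong H^*(\mathfrak g)$ does not depend on $t$. In each model, $F$ acts by affine isometries.

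Write $|\cdot|_t$ for the norm of $h_t$ on $\mathfrak g$ and on the associated spaces. The scalar curvature of $h_t$ is $-\frac14$ times the sum of the squares of the structure constants in an orthonormal basis. Hence there is $\kappa\ge1$, independent of $t$, with

$$
|[X,Y]|_t\le\kappa|X|_t|Y|_t.\tag{2.4}
$$

In the left trivialization, $d\exp_Y=(1-e^{-\operatorname{ad}Y})/\operatorname{ad}Y$. This is within $1/2$ of the identity when $|Y|_t\le\delta_0:=1/(2\kappa)$. Since $\exp$ is a global diffeomorphism,

$$
\tfrac12\min(|Y|_t,\delta_0)\le d_{h_t}(e,\exp Y)\le|Y|_t.\tag{2.5}
$$

Fix a Euclidean norm $|\cdot|$ on $\mathfrak g$. We have $d_{h_t}(e,\gamma)\asymp d_{g_t}(x_0,\gamma x_0)$ uniformly in $\gamma\in\Gamma$. Combining this with (2.1) and (2.5) gives, for large $t$,

$$
|Y|_t\le Ce^{-at}|Y|\quad(Y\in\mathfrak g),\qquad |\log\gamma|_t\ge C^{-1}e^{-bt}\quad(\gamma\in\Gamma\setminus\{e\}).\tag{2.6}
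$$

For the first inequality, use a basis of $\mathfrak g$ contained in $\log\Gamma$. For the second, use $\inf_{\gamma\ne e}d_{g_0}(x_0,\gamma x_0)>0$.

## 3. Primitives on the cross sections

On $\Gamma\backslash G$, let $P$ be the operator that averages the coefficients of a form in a left-invariant coframe. It is the orthogonal projection onto $\Lambda^*\mathfrak g^*$, and it has norm at most $1$ on $L^p$. Right translations preserve volume, so $P$ commutes with them and with $d$.

The next lemma is an $L^p$ counterpart of [L2, Proposition 2]. Norms in it refer to $h_t$.

**Lemma 3.1.** *For large $t$, every smooth closed form $\omega$ on $\Gamma\backslash G$ can be written as $\omega=P\omega+d\beta$, with $\beta$ smooth and $\|\beta\|_p\le C\|\omega\|_p$.*

*Proof.* Let $B\subset G$ be the ball of radius $\delta\le\delta_0/2$ about $e$. Write $v(\cdot)$ for the volume of balls in $G$, and $\tau_x$ for right translation by $x$. Put
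$$T\omega=\frac1{v(\delta)}\int_B\tau_x^*\omega\,dx .$$
Let $S$ act on the coefficients of forms by $Sf=v(\delta)^{-1}\int_Bf\circ\tau_x\,dx$.

On left-invariant forms, $\tau_x^*$ acts through $\operatorname{Ad}_{x^{-1}}$. By (2.5), $|\log x|_t\le2\delta$ on $B$. So (2.4) gives $\|T-S\|\le C\delta$ on $L^p$. Fix $\delta$, independently of $t$, so that $\|T-S\|\le1/4$.

The kernel of $S$ is $m(y,z)/v(\delta)$, where $m(y,z)$ counts the points of $\Gamma z$ in $B(y,\delta)$. Let $\epsilon_t=\operatorname{diam}(\Gamma\backslash G,h_t)$, which tends to $0$ by (2.1). The Dirichlet domains centred at the points of $\Gamma z$ have radius at most $\epsilon_t$. Therefore
$$v(\delta-\epsilon_t)\le m(y,z)\operatorname{vol}(\Gamma\backslash G)\le v(\delta+\epsilon_t).$$
By Bishop–Gromov, $v(\delta\pm\epsilon_t)/v(\delta)\to1$. Hence $\|S-P\|\to0$, and $\|T-P\|\le1/2$ for large $t$.

For closed $\omega$, Cartan's formula gives $\omega-T\omega=d\mathcal K\omega$, where
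$$\mathcal K\omega=-\frac1{v(\delta)}\int_B\int_0^1\tau^*_{\exp(s\log x)}\,\iota_{\log x}\omega\;ds\,dx,\qquad\|\mathcal K\|\le C.$$
The operator $T$ preserves the closed forms in $\ker P$, and has norm at most $1/2$ there. Put $\omega'=\omega-P\omega$. The series $\beta=\sum_{j\ge0}\mathcal KT^j\omega'$ converges in $L^p$. It satisfies $d\beta=\omega'$ weakly and $\|\beta\|_p\le C\|\omega\|_p$.

Finally, replace $\beta$ by $e^{-\varepsilon\Delta}\beta+\int_0^\varepsilon d^*e^{-s\Delta}\omega'\,ds$. This is a smooth primitive of $\omega'$, and it tends to $\beta$ in $L^p$ as $\varepsilon\to0$. ∎

It remains to control the invariant forms. In general this is impossible, because collapsing can create small eigenvalues [CC]. The next lemma excludes this under quarter pinching. Its first step is the known fact that the nilpotency class is at most $b/a$ (see [BK]). For related results on homogeneous spaces, see [EH].

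**Lemma 3.2.** *If $b\le2a$, then for large $t$ every $\xi\in d\Lambda^{k-1}\mathfrak g^*$ has a primitive $\zeta\in\Lambda^{k-1}\mathfrak g^*$ with $|\zeta|_t\le C|\xi|_t$.*

*Proof.* We may assume that $\mathfrak g$ is nonabelian and, after enlarging $b$, that $b=2a$. Let $\mathfrak c=[\mathfrak g,\mathfrak g]$, and let $\mathfrak z$ be the centre of $\mathfrak g$.

*Step 1: $\mathfrak c\subset\mathfrak z$.* By (2.4) and (2.6),
$$|Z|_t\le Ce^{-2at}|Z|\ \text{ on }\mathfrak c,\qquad |Z|_t\le Ce^{-3at}|Z|\ \text{ on }[\mathfrak g,\mathfrak c].$$
If $[\mathfrak g,\mathfrak c]\ne0$, then by Malcev's theory it contains $\log\gamma$ for some $\gamma\in\Gamma\setminus\{e\}$. This contradicts the lower bound in (2.6).

*Step 2: $|Z|_t\asymp e^{-2at}|Z|$ on $\mathfrak c$.* Consider the ellipsoid
$$\mathcal E_t=\{Z\in\mathfrak c:e^{2at}|Z|_t\le1\}.$$
By Step 1, its semi-axes with respect to $|\cdot|$ are bounded below. By (2.6), a fixed multiple of $\mathcal E_t$ contains no nonzero point of the lattice $\mathfrak c\cap\log\Gamma$. Minkowski's convex body theorem then bounds the volume of $\mathcal E_t$ from above. So its semi-axes are also bounded above.

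*Step 3: $|\bar Y|_t\asymp e^{-at}|\bar Y|$ for the quotient norms on $\mathfrak g/\mathfrak z$.* The upper bound follows from (2.6). The map $\bar Y\mapsto\operatorname{ad}Y$ is injective. So for each $Y$ there is $Y'$ with $|Y'|=1$ and $|[Y,Y']|\ge C^{-1}|\bar Y|$. By Step 2,
$$C^{-1}e^{-2at}|\bar Y|\le|[Y,Y']|_t\le\kappa|\bar Y|_t|Y'|_t\le Ce^{-at}|\bar Y|_t .$$
This is the lower bound.

*Step 4: conclusion.* Take the $h_t$-orthogonal decomposition $\mathfrak g=\mathfrak v_t\oplus\mathfrak c\oplus\mathfrak a_t$ with $\mathfrak z=\mathfrak c\oplus\mathfrak a_t$. Choose an isometry $I_t:\mathfrak a_t\to\mathbb R^l$.

Let $\mathfrak g'=(\mathfrak g/\mathfrak z)\oplus\mathfrak c\oplus\mathbb R^l$, with the bracket $\Lambda^2(\mathfrak g/\mathfrak z)\to\mathfrak c$ induced from $\mathfrak g$ and a fixed inner product. Define
$$\Phi_t(Y+Z+U)=(e^{-at}\bar Y,\ e^{-2at}Z,\ I_tU).$$
This is a Lie algebra isomorphism $\mathfrak g\to\mathfrak g'$. By Steps 2 and 3, it is uniformly bi-Lipschitz for the norm $|\cdot|_t$. Choose a linear right inverse of $d$ on $d\Lambda^{k-1}\mathfrak g'^*$ and transport it by $\Phi_t$. ∎

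**Proposition 3.3.** *If $b\le2a$ or $\rho_k(\mathfrak g)=0$, the following holds for large $t$:*

$$
\text{every exact $k$-form $\omega$ on $N$ has a primitive $\beta$ with }\|\beta\|_{t,p}\le C\|\omega\|_{t,p}.\tag{3.1}
$$

*Proof.* Lift $\omega$ to $\hat N$ and transport it by $\psi_t$. Since $P$ commutes with $d$, we have $P\omega\in d\Lambda^{k-1}\mathfrak g^*$. This form is zero if $\rho_k(\mathfrak g)=0$. If $b\le2a$, it has a bounded invariant primitive by Lemma 3.2. Add the primitive of $\omega-P\omega$ from Lemma 3.1 and average over $F$. ∎

## 4. The linking form at infinity

Let $\omega=d\alpha$ and $\eta$ be exact forms of degrees $k$ and $n-k$ on a closed oriented $(n-1)$-manifold. Their linking number is
$$\operatorname{lk}(\omega,\eta)=\int\alpha\wedge\eta .$$
It does not depend on $\alpha$, because $\eta$ is exact.

Now let $\omega\in L^p$ and $\eta\in L^q$ be smooth exact forms of these degrees on a cusp $E_i=[0,\infty)\times N_i$. We impose no integrability on their primitives. Since $\omega\wedge\eta\in L^1$, Stokes' theorem shows that
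$$L_i(\omega,\eta)=\lim_{t\to\infty}\operatorname{lk}(\omega_t,\eta_t)$$
exists. Let $e_i=e_i(k,p)$ be the rank of the bilinear form $L_i$. A priori it may be infinite.

**Proposition 4.1.** *The sequence*
$$(V^{n-k}_q)^\perp\xrightarrow{\ \partial\ }H^k_c(M)\longrightarrow\bar H^k_p(M)\longrightarrow V^k_p\xrightarrow{\ \partial\ }H^{k+1}_c(M)$$
*is a complex. It is exact at $H^k_c(M)$ and at $V^k_p$. Its homology at $\bar H_p^k(M)$ has dimension $\sum_ie_i$. Consequently*

$$
\dim\bar H^k_p(M)=\dim H^k_!(M)+\dim(R^k\cap V^k_p)+\dim(R^{n-k}\cap V^{n-k}_q)+\sum_ie_i.\tag{4.1}
$$

*Proof.* The annihilator of $dC_c^\infty$ in $L^q$ is the space of weakly closed forms. So, by Hahn–Banach, $\int_M\omega\wedge\eta$ is a nondegenerate pairing between $\bar H^k_p(M)$ and $\bar H_q^{n-k}(M)$. Every reduced class has a smooth representative, by de Rham regularization (see [GT]).

Let
$$H^k_c(M)\xrightarrow{\ \iota_p\ }\bar H^k_p(M)\xrightarrow{\ \pi_p\ }H^k(M)$$
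be the natural maps. Define $\iota_q$ and $\pi_q$ in the same way in degree $n-k$. Under Poincaré duality, $\pi_p$ is the transpose of $\iota_q$, and $\pi_q$ is the transpose of $\iota_p$. Write $\mathrm{res}$ for restriction from $M$ to $N$.

We first show that $\operatorname{Im}\pi_p=\mathrm{res}^{-1}(V^k_p)$. One inclusion is clear. For the other, let $\omega$ be closed on $M$, with $\omega|_E=\omega'+d\beta$ and $\omega'\in L^p$. Let $\chi$ be a cutoff supported in the interior of $E$ and equal to $1$ near infinity. Then $\omega-d(\chi\beta)$ is an $L^p$ representative of $[\omega]$. Since $\ker\partial=R^k$, this proves exactness at $V^k_p$.

Up to sign, $\partial$ is the transpose of $\mathrm{res}$. Therefore
$$\ker\iota_p=(\operatorname{Im}\pi_q)^\perp=\big(\mathrm{res}^{-1}V_q^{n-k}\big)^\perp=\partial\big((V_q^{n-k})^\perp\big).$$
This is exactness at $H_c^k(M)$. Since $\dim H^{n-k}_!(M)=\dim H^k_!(M)$, it also gives
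$$\dim\operatorname{Im}\iota_p=\dim\operatorname{Im}\pi_q=\dim H^k_!(M)+\dim(R^{n-k}\cap V_q^{n-k}).$$

The kernel of $\mathrm{res}\circ\pi_p$ is $\pi_p^{-1}(H^k_!(M))=\operatorname{Im}\iota_p+\ker\pi_p$. So the middle homology is
$$\ker\pi_p/(\ker\pi_p\cap\operatorname{Im}\iota_p).$$
We have $\ker\pi_q=(\operatorname{Im}\iota_p)^\perp$, and $\operatorname{Im}\iota_p$ is finite-dimensional. Hence $\operatorname{Im}\iota_p=(\ker\pi_q)^\perp$. The dimension of the middle homology is therefore the rank of the pairing restricted to $\ker\pi_p\times\ker\pi_q$.

These two kernels consist of the classes of smooth exact forms in $L^p$ and $L^q$. For such forms, Stokes' theorem gives
$$\int_M\omega\wedge\eta=\sum_iL_i(\omega,\eta).$$
By cutting off a primitive, any exact form on $E_i$ agrees near infinity with an exact form on $M$ that vanishes on the other cusps. So the rank is $\sum_ie_i$. ∎

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$.

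**Lemma 4.2.** *Let $\alpha_j$, for integers $j\ge j_0$, be closed $k$-forms on $N_i$ such that*
$$\alpha_{j+1}-\alpha_j=d\beta_j,\qquad\sum_j\big(\|\alpha_j\|^p_{j,p}+\|\beta_j\|_{j,p}^p\big)<\infty .$$
*Then there is a smooth closed $L^p$ form $\omega$ on $E_i$ with $\omega_j=\alpha_j$ for all $j\ge j_0$.*

*Proof.* Put $\omega=\alpha_j+d(\chi(t-j)\beta_j)$ for $j\le t\le j+1$, and $\omega=\alpha_{j_0}$ for $t\le j_0$. Integrability follows from (2.1). ∎

**Lemma 4.3.** *If (3.1) holds on the cusp $E_i$, then $e_i(k,p)=0$, and $V^k_p=W^k_p$ on that cusp.*

*Proof.* By (3.1),
$$|\operatorname{lk}(\omega_t,\eta_t)|\le C\|\omega_t\|_{t,p}\|\eta_t\|_{t,q}.$$
The right side is integrable in $t$, so the limit of the left side is $0$.

Let $0\ne c\in W^k_p$. Choose representatives $\alpha_j$ with $\|\alpha_j\|_{j,p}\le2\|c\|_{j,p}$. By (2.1), $\sum_j\|\alpha_j\|^p_{j,p}<\infty$. By (3.1) and (2.1), we can write $\alpha_{j+1}-\alpha_j=d\beta_j$ with
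$$\|\beta_j\|_{j,p}\le C\big(\|\alpha_j\|_{j,p}+\|\alpha_{j+1}\|_{j+1,p}\big).$$
Lemma 4.2 gives $c\in V^k_p$. ∎

**Proof of Theorem A.** In case 2, all the ranks $\rho_j(\mathfrak g_i)$ vanish. For case 3, note that $\rho_0=\rho_1=\rho_n=0$ trivially, and $\rho_{n-1}=0$ by unimodularity. So in all three cases Proposition 3.3 applies on every cusp, both to $(k,p)$ and to $(n-k,q)$. The theorem follows from Lemma 4.3 and Proposition 4.1. ∎

**Proof of Theorem B.** By (4.1) and $V\subset W$, it suffices to prove

$$
e_i\le\rho_k(\mathfrak g_i).\tag{4.2}
$$

Let $\omega,\eta$ be exact forms on $(\Gamma\backslash G,h_t)$. Write $\omega=d\zeta+d\beta$, where $\zeta$ is invariant, $d\zeta=P\omega$, and $\beta$ is given by Lemma 3.1. Since $\int\zeta\wedge\eta=\int\zeta\wedge P\eta$, we get

$$
|\operatorname{lk}(\omega,\eta)-\operatorname{lk}(P\omega,P\eta)|=\Big|\int\beta\wedge\eta\Big|\le C\|\omega\|_p\|\eta\|_q.\tag{4.3}
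$$

Suppose that the matrix $\big(L_i(\omega^\mu,\eta^{\mu'})\big)_{1\le\mu,\mu'\le l}$ is invertible. The function
$$\sum_\mu\big(\|\omega^\mu_t\|_{t,p}^p+\|\eta^\mu_t\|^q_{t,q}\big)$$
is integrable, so it tends to $0$ along some sequence $t_j\to\infty$.

Lift the forms to $\hat N_i$ and transport them by $\psi_{t_j}$. By (4.3), the matrices $\big(\operatorname{lk}(P\omega^\mu_{t_j},P\eta^{\mu'}_{t_j})\big)$ converge to $|F|$ times the given matrix. Each has rank at most $\rho_k(\mathfrak g_i)$, because $P\omega^\mu_{t_j}\in d\Lambda^{k-1}\mathfrak g_i^*$. Hence $l\le\rho_k(\mathfrak g_i)$. ∎

## 5. Consequences

Two special cases of Theorem A will be used.

* If $W_q^{n-k}=0$, then $\bar H_p^k(M)\to H^k(M)$ is injective, with image $\mathrm{res}^{-1}(W_p^k)$.
* If $W^k_p=0$ and $W_q^{n-k}=H^{n-k}(N)$, then $\bar H^k_p(M)\cong H^k_c(M)$.

**Corollary 5.1.** *Suppose $(n-2)b\le na$. Then for every $k\le n/2$, including $k=(n-1)/2$,*
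$$\mathcal H^k(M)\cong\{c\in H^k(M):c|_N\in W^k_2\}.$$
*For even $n$, the isomorphism $\mathcal H^{n/2}(M)\cong H_!^{n/2}(M)$ therefore also holds when $(n-2)b=na$. The main theorem of [Y1] is a special case.*

*Proof.* If $n\ge4$, the hypothesis gives $b\le2a$. If $n\le3$, the algebras $\mathfrak g_i$ are abelian. So Theorem A applies. By (2.2), $W_2^j=0$ for $j\ge n/2$. This proves the first two assertions.

If $(n-2)b<na$, then (2.2) also gives $W_2^j=H^j(N)$ for $j<(n-1)/2$, and (1.1) follows. If $a=b$ and $n$ is odd, it gives $W_2^{(n\pm1)/2}=0$. So $\mathcal H^k(M)\cong H^k_!(M)$ in those two degrees. ∎

Let $\mathfrak g$ be the Heisenberg algebra of dimension $2m-1$. Call the elements of $\Lambda^*(\mathfrak g/\mathfrak z)^*$ *horizontal*, and take $\theta\in\mathfrak g^*$ nonzero on $\mathfrak z$. Then $d\theta$ is a symplectic form on $\mathfrak g/\mathfrak z$. On horizontal forms, multiplication by $d\theta$ is injective in degrees at most $m-2$, and bijective from degree $m-2$ to degree $m$. Hence

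$$
\begin{gathered}\text{closed invariant forms of degree less than $m$ are horizontal,}\\ d\Lambda^{m-1}\mathfrak g^*=\Lambda^m(\mathfrak g/\mathfrak z)^*.\end{gathered}\tag{5.1}
$$

The next corollary extends Zucker's formula for complex hyperbolic manifolds, with no symmetry or Kähler assumption.

**Corollary 5.2.** *If $b\le2a$, $n=2m\ge4$ and every $\mathfrak g_i$ is a Heisenberg algebra, then (1.1) holds in all degrees.*

*Proof.* By Steps 2 and 3 of Lemma 3.2, $\operatorname{vol}_t(N_i)\asymp e^{-2mat}$. A fixed nonzero horizontal $j$-form then has squared $L^2$ norm $\asymp e^{2(j-m)at}$. By (5.1) and averaging over $F$, we get $W_2^j=H^j(N)$ for $j<m$. By (2.3), $W_2^j=0$ for $j\ge m$. Apply Theorem A. ∎

**Corollary 5.3.** *Let $n=3$, let $a,b$ be arbitrary, and suppose $M$ has one cusp. Let $\lambda\in H_1(N;\mathbb Z)$ be a primitive class that vanishes in $H_1(M;\mathbb R)$. Let $\ell(t)$ be the least length of a loop representing $\lambda$ at depth $t$. Then*
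$$\dim\mathcal H^1(M)=\dim H^1_!(M)+\begin{cases}1&\text{if }\int_0^\infty\ell(t)^2/\operatorname{area}_t(N)\,dt<\infty,\\0&\text{otherwise.}\end{cases}$$

*Proof.* The Poincaré dual $c$ of $\lambda$ spans $R^1$. On a flat torus, $\|c\|_2^2=\ell^2/\operatorname{area}$, and the cross sections are uniformly bi-Lipschitz to flat tori. Also $W_2^2=0$ by (2.2). Apply Theorem A. ∎

Finally, we confirm the improvement suggested in [Y3].

**Corollary 5.4.** *If $(p-1)(k-1)a>(n-k)b$, then the unreduced $L^p$-cohomology $H^k_p(M)$ is isomorphic to $H^k_c(M)$.*

*Proof.* Under this hypothesis, $H^k_c(M)\to H^k_p(M)$ is onto by [Y3, §3.2]. The hypothesis is equivalent to $(q-1)(n-k)b<(k-1)a$. So $V_q^{n-k}=H^{n-k}(N)$ by (2.2). By Proposition 4.1, $H^k_c(M)$ injects into $\bar H^k_p(M)$, and hence into $H^k_p(M)$. ∎

## 6. Dimension four: proof of Theorem C

We use (4.1) with $k=p=2$. On a cusp with abelian $\mathfrak g_i$, Proposition 3.3 and Lemma 4.3 give $V^2_2=W^2_2$ and $e_i=0$.

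On any other cusp, $\mathfrak g$ has a basis $X,Y,Z=[X,Y]$ with $Z$ central. Put
$$\Omega=X^*\wedge Y^*=-dZ^*,\qquad A_t=|\bar X\wedge\bar Y|_t,\qquad\sigma_t=|Z|_t/A_t,$$
where bars denote images in $\mathfrak g/\mathfrak z$. By (2.4), $\sigma_t\le\kappa$.

Let $v_0=|\int_{\Gamma\backslash G}X^*\wedge Y^*\wedge Z^*|$. The volume of $(\Gamma\backslash G,h_t)$ is $v_0A_t|Z|_t$. The $L^2$ norms and the self-linking number are therefore

$$
\begin{gathered}\|X^*\|^2=v_0\sigma_t|\bar Y|_t^2,\qquad\|Y^*\|^2=v_0\sigma_t|\bar X|_t^2,\\ \|\Omega\|^2=v_0\sigma_t,\qquad|\operatorname{lk}(\Omega,\Omega)|=v_0.\end{gathered}\tag{6.1}
$$

The first two quantities are integrable by (2.6). Hence $W_2^1=H^1(N_i)$ on this cusp, and (2.3) gives $V^2_2=W_2^2=0$ there. Formula (4.1) now reads
$$\dim\mathcal H^2(M)=D^2_2+\sum_ie_i.$$
By (4.2), $e_i\le1$. It remains to decide when $e_i=1$.

The group $\pi_1(N_i)$ acts on the infinite cyclic centre of $\Gamma$ by a sign character. The centre of $\pi_1(N_i)$ lies in $\Gamma$, so it is nontrivial exactly when this character is trivial. The deck group $F$ acts on $\Omega$ by the same character, because an automorphism of $\mathfrak g$ multiplies $Z$ by its determinant on $\mathfrak g/\mathfrak z$.

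Suppose the character is nontrivial. For an exact $2$-form $\omega$ lifted from $N_i$, the form $P\omega$ is an $F$-invariant multiple of $\Omega$, so it is zero. Lemma 3.1 then gives (3.1), and $e_i=0$.

Suppose from now on that the character is trivial. A central element of $G$ has constant displacement. So (2.5) and (2.6) give $\ell_i(t)\asymp|Z|_t$, and therefore
$$\sigma_t\asymp\sigma(t):=\ell_i(t)^2/\operatorname{vol}_t(N_i).$$

*If $e_i=1$, then $\sigma$ is integrable.* For an exact $2$-form $\omega$ on the cross section we have $P\omega=x\Omega$, with $|x|\le C\sigma_t^{-1/2}\|\omega\|$ by (6.1). So (4.3) gives
$$\sigma(t)\,|\operatorname{lk}(\omega_t,\eta_t)|\le C\|\omega_t\|_{t,2}\|\eta_t\|_{t,2}.$$
The right side is integrable. If $L_i(\omega,\eta)\ne0$, then $\sigma$ is integrable too.

*If $\sigma$ is integrable, then $e_i=1$.* By (2.1), $\sum_j\sigma(j)<\infty$. The exact forms $\Omega_j=\psi_j^*\Omega$ descend to $N_i$. Apply Lemma 3.1 at time $j$ to $\Omega_{j+1}$, and average over $F$. This gives
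$$\Omega_{j+1}=x_j\Omega_j+d\beta_j,\qquad\|\beta_j\|^2_{j,2}\le C\|\Omega_{j+1}\|_{j,2}^2\le C\sigma(j+1).$$

The self-linking numbers of the $\Omega_j$ all have the same nonzero absolute value. Hence (4.3) gives
$$x_j^2=1+O(\sigma(j+1)).$$
Choose $j_0$ so that $x_j\ne0$ for $j\ge j_0$. Define $y_{j_0}=1$ and $y_{j+1}=y_j/x_j$. Then $y_j^2$ converges to a finite positive limit.

The forms $\alpha_j=y_j\Omega_j$ satisfy $\alpha_{j+1}-\alpha_j=d(y_{j+1}\beta_j)$, and Lemma 4.2 applies. It gives a closed $L^2$ form $\omega$ on $E_i$, which is exact because the $\alpha_j$ are. Finally,
$$|L_i(\omega,\omega)|=\lim_jy_j^2\,|\operatorname{lk}(\Omega_j,\Omega_j)|\neq0 .$$
So $e_i=1$. ∎

## 7. Sharpness: proof of Theorem D

Normalize the complex hyperbolic metric so that $-4\le K\le-1$. Since the lattice is neat, each cusp is $[0,\infty)\times\Gamma\backslash G$, with $G$ the Heisenberg group of dimension $2m-1$. The metric on the cusp is
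$$dt^2+e^{-2t}g_{\mathbb C^{m-1}}+e^{-4t}\theta^2 .$$

For small $\delta>0$, put $\mu=\delta\chi$ and $s(t)=\exp(-\int_0^t\mu)$. Then $0<s\le1$ and $\int_0^\infty s\,dt<\infty$. On every cusp, replace the metric by
$$dt^2+e^{-2t}g_{\mathbb C^{m-1}}+s(t)^2e^{-4t}\theta^2 .$$
The new metric on $M$ is smooth and complete, and has finite volume.

### Curvature

Take the natural orthonormal frame consisting of $T=\partial_t$, horizontal fields, and a central field $Z$. For horizontal frame fields $X,Y$, the brackets are
$$[T,X]=X,\qquad[T,Z]=(2+\mu)Z,\qquad[X,Y]=2s\langle JX,Y\rangle Z .$$
The curvature components are polynomials in these structure functions and their first derivatives. The functions $\mu,\mu',s'$ are all $O(\delta)$. So at each point the curvature tensor is within $O(\delta)$ of that of the metric Lie algebra obtained by setting $\mu=0$ and freezing $s\in[0,1]$. We show that these Lie algebras have $-4\le K\le-1$.

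Let $\xi$ be a unit decomposable bivector, and let $Q_s$ be minus its sectional curvature. Then $Q_s$ is a polynomial of degree at most $2$ in $s\in\mathbb R$.

For $s=1$ we have complex hyperbolic space. Write the value of its Kähler form on $\xi$ as $x+y$, where $x$ comes from the horizontal component of $\xi$ and $y$ from the $T\wedge Z$ component. Let $z$ be the squared norm of the component of $\xi$ in $(\text{horizontal})\wedge Z$. Then
$$|x+y|\le1,\qquad y^2+z\le1.$$

We know three values of $Q_s$.

* The curvature formula for complex hyperbolic space gives $Q_1=1+3(x+y)^2$.
* Replacing $Z$ by $-Z$ gives $Q_{-1}=1+3(x-y)^2$.
* For $s=0$ the metric is a multiply warped product with exponents $1,\dots,1,2$. Its curvature operator is diagonal, and $Q_0=1+z+3y^2$.

Interpolation gives
$$Q_s=1+3(sx+y)^2+(1-s^2)z .$$
For $0\le s\le1$ this is at least $1$. By convexity, $(sx+y)^2\le s(x+y)^2+(1-s)y^2$. Hence
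$$Q_s\le1+3s+(1-s)(3y^2+2z)\le4 .$$

The new metric therefore satisfies $-4-C\delta\le K\le-1+C\delta$, with $C$ independent of $\delta$. For small $\delta$, a constant multiple of it satisfies $-4-\varepsilon\le K\le-1$. Rescaling changes neither $\mathcal H^m(M)$ nor the spaces $W$.

### Cohomology

A nonzero horizontal invariant $j$-form has
$$\|\cdot\|_{t,2}^2\asymp e^{2(j-m)t}s(t).$$
By (5.1), $W_2^{m-1}=H^{m-1}(N)$. So $V_2^m=W_2^m=0$ by (2.3).

Since $s$ is integrable, every horizontal invariant $m$-form is $L^2$ on the cusp. By (5.1), each such form equals $d(\theta\wedge\zeta)$ for a unique horizontal $(m-2)$-form $\zeta$. For a horizontal invariant $m$-form $\eta$,
$$L_i\big(d(\theta\wedge\zeta),\eta\big)=\int_{N_i}\theta\wedge\zeta\wedge\eta .$$
This pairing of $\zeta$ and $\eta$ is nondegenerate. Hence
$$e_i\ge\binom{2m-2}{m}=\rho_m(\mathfrak g_i),$$
and equality holds by (4.2). Formula (4.1) completes the proof. ∎

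**Example 7.1.** Let $M$ be a one-cusped hyperbolic $3$-manifold. Choose flat coordinates on the cusp torus so that the class $\lambda$ of Corollary 5.3 points in the $y$-direction. Replace the cusp metric by
$$dt^2+e^{-2t}\big(dx^2+s(t)^2dy^2\big),$$
with $s$ as above. This attaches a doubly warped cusp of the kind studied in [BB, Y1].

The curvature is $-1+O(\delta)$ everywhere, and $\ell(t)^2/\operatorname{area}_t(N)\asymp s(t)$ is integrable. By Corollary 5.3, $\dim\mathcal H^1(M)$ is one larger than for the hyperbolic metric. So for no pinching ratio greater than $1$ can the spaces $W$ in Theorem A be replaced by purely topological data.
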